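\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\slr}{{\rm SL}_2(\R)}
\newcommand{\glr}{{\rm GL}^+_2(\R)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The Slope Gap Distribution of a Generic Translation Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite formula for the slope gap distribution of a generic translation surface in any connected component of any stratum. In $\cH(2)$ the density is the integral of an explicit piecewise rational function over a four-dimensional cube, and for $0<t\le 1/4$ it equals $\frac32+\frac9{\pi^2}-\big(\frac{19}{45}+\frac{515}{18\pi^2}\big)t$. We also prove that for every orbit closure of complex dimension $d$ the density is a polynomial of degree at most $d-3$ near zero, which extends the absence of small gaps on lattice surfaces.
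\end{abstract}

\maketitle

\section{Introduction}

Take a centrally symmetric octagon of area one and glue its opposite sides. The result is a translation surface $X$ of genus two with one cone point of angle $6\pi$, that is, a point of the stratum $\cH(2)$. A \emph{saddle connection} on a translation surface is a straight segment that meets the cone points exactly at its ends, and its displacement in the plane is its \emph{holonomy vector}. List the distinct slopes of the holonomy vectors in the strip $(0,1]\times[0,\infty)$ as
\[
s_0<s_1<s_2<\cdots .
\]
This article computes the distribution of the gaps $s_{i+1}-s_i$ when the octagon, or more generally the surface, is chosen at random.

Let $\cM$ be a $\glr$-orbit closure, for instance a connected component of a stratum. Let $\mu$ be the affine probability measure on its surfaces of area one. As we recall in Section \ref{sec:dyn}, there is a probability density $f_\cM$ such that for $\mu$-almost every surface
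\begin{equation}\label{eq:def}
\lim_{N\to\infty}\frac{\#\{0\le i<N \mid s_{i+1}-s_i\in(a,b)\}}{N}=\int_a^b f_\cM(t)\,dt .
\end{equation}
For a component of a stratum, $f_\cM$ is also the limiting density of the gaps between the directions of saddle connections of length at most $R$, multiplied by $R^2$ \cite{AC,FS}. To our knowledge it has not been computed for any stratum of genus at least two. Our first result is a formula for all of them.

\begin{thm}\label{thm:formula}
Let $\cM$ be a connected component of a stratum. Let $\tau$ run over the finitely many tracks of $\cM$, with vector spaces $W_\tau$ and affine functions $\ell_e$ as defined in Section \ref{sec:tracks}, and put
\[
I(t)=\sum_\tau\frac1{|\Aut\tau|}\int_{\{x\in W_\tau\,\mid\,\ell(x)>0\}}
\vol\Big\{y\in W_\tau \ \Big|\ y_e>\tfrac t2|x_e|\text{ for all }e,\ \sum_e\ell_e(x)y_e=1\Big\}\,dx .
\]
Then $f_\cM(t)=-I''(t)/I'(0^+)$.
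\end{thm}

The proof cuts the stratum into finitely many products of a polytope and a cone. In each of them the horocycle flow moves along straight lines, and it reaches a Poincar\'e section exactly when it reaches a wall of the cone. Slope gaps therefore become lengths of chords of polytopes. In $\cH(2)$ we list the tracks and evaluate the volumes.

\begin{thm}\label{thm:H2}
With the piecewise rational functions $J_1,J_2,J_3$ of Section \ref{sec:H2},
\[
f_{\cH(2)}(t)=\frac8{\pi^2}\int_{(0,1)^4}(J_1+2J_2+2J_3)\,da\,db\,dc\,dz\qquad(t>0).
\]
For $0<t\le 1/4$,
\[
f_{\cH(2)}(t)=\frac32+\frac9{\pi^2}-\left(\frac{19}{45}+\frac{515}{18\pi^2}\right)t .
\]
\end{thm}

The interval $(0,1/4]$ carries about half of all gaps. We do not evaluate the integral in closed form beyond it. The linear first piece is a case of a law that holds in every orbit closure.

\begin{thm}\label{thm:poly}
Let $\cM$ be an orbit closure of complex dimension $d$. There is $t_0>0$ such that $f_\cM$ agrees on $(0,t_0]$ with a polynomial of degree at most $d-3$. If $d\ge3$, its constant term is positive. If $\cM$ is a component of a stratum, one can take $t_0=1/\lfloor d^2/4\rfloor$.
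\end{thm}

For $d=2$ the polynomial is zero, and we recover the fact that lattice surfaces have no small gaps \cite{AC}.

\subsection{Earlier Work on Gap Distributions}

Athreya and Chaika \cite{AC} proved that a generic surface has a limiting gap distribution and that it has support at zero. The method of computing such a distribution from return times of the horocycle flow is due to Athreya and Cheung \cite{ACh}, who treated the torus, and was put in general form by Athreya \cite{A}. It was carried out for the golden L by Athreya, Chaika and Leli\`evre \cite{ACL} and for the regular octagon by Uyanik and Work \cite{UW}. Kumanduri, Sanchez and Wang \cite{KSW} proved that every lattice surface has a density with finitely many analytic pieces.

Beyond lattice surfaces, Sanchez \cite{S} computed the distribution for doubled slit tori. Work \cite{Wo} parametrized a Poincar\'e section for $\cH(2)$ and bounded its return time. Fu and Sanchez \cite{FS} recently proved general regularity results, including absolute continuity, and found an exponential limit in large genus. A polynomial first piece appears in the related problem of the gaps of $\sqrt n$ modulo one, where Elkies and McMullen \cite{EMc} found a density that is constant on $[0,1/2]$.

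Our coordinates are a variant of Veech's zippered rectangles \cite{V82}. The graphs that index them are flat analogues of the Rauzy graphs of an interval exchange (compare \cite{B}), and their duals are closely related to veering triangulations \cite{G}. The tree structure that we use in $\cH(2)$ is familiar from \cite{FZ,DU}. For orbit closures other than strata, Theorem \ref{thm:poly} relies on results of Wright \cite{Wr}, Mirzakhani and Wright \cite{MW}, and Chen and Wright \cite{CW}.

\section{Preliminaries}

\subsection{Strata and affine measures}\label{sec:prelim}

Let $\cH=\cH(\alpha_1,\dots,\alpha_n)$ be a stratum of genus $g$, with marked points allowed, and put $k=2g-2+n$. The set $\Sigma$ of cone points of $X\in\cH$ has total angle $2\pi k$. The horizontal and vertical periods $x,y\in H^1(X,\Sigma;\R)\cong\R^{k+1}$ are local coordinates on $\cH$.

By \cite{EM,EMM}, an orbit closure $\cM$ of complex dimension $d$ is locally a finite union of \emph{branches} $L\times L$, where $L$ is a real subspace of dimension $d$. It carries a measure $\nu$ that is a multiple of $dx\,dy$ on each branch. Under the map $(A,X)\mapsto \mathrm{diag}(1,A)X$, with $X$ of area one, $\nu$ corresponds to a multiple of $A^{d-1}dA\,d\mu$. The probability measure $\mu$ is invariant and ergodic under $\slr$. On a stratum we normalize $\nu=dx\,dy$ by the integer lattice.

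Every $X\in\cH(2)$ has a hyperelliptic involution $\iota$, with derivative $-1$ and five regular fixed points. A saddle connection is either $\iota$-invariant or bounds a cylinder together with its image. We use the following values from \cite{EMZ}. The volumes $\pi^2/3$ and $\pi^4/120$ of $\cH(0)$ and $\cH(2)$ amount to
\begin{equation}\label{eq:Z}
\int_{\cH(0)}e^{-\Area}d\nu=\zeta:=\frac{\pi^2}6,\qquad \int_{\cH(2)}e^{-\Area}d\nu=Z:=\frac{\pi^4}{40}.
\end{equation}
On a $\mu$-random surface in $\cH(2)$, the expected numbers of unoriented invariant saddle connections and of cylinders of length at most $R$ are
\begin{equation}\label{eq:SV}
20R^2/\pi\qquad\text{and}\qquad 10R^2/\pi .
\end{equation}

\subsection{Tracks and rectangles}\label{sec:tracks}

A \emph{track} is a connected trivalent ribbon graph $\tau$ with oriented edges in which every vertex is either a \emph{split} (one edge in, two out) or a \emph{merge} (two in, one out). At each vertex the lone edge is called \emph{large}, the other two are called \emph{small}, and the corner between the small edges is a \emph{cusp}. We name the three edges $l,u,v$ in counterclockwise order, with $l$ large. If the edges run from left to right, then $u$ is the lower small edge at a split and the upper one at a merge.

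We say that $\tau$ is a track of $\cH$ if it has genus $g$ and $n$ boundary components, containing $2\alpha_1+2,\dots,2\alpha_n+2$ cusps. It then has $2k$ vertices and $3k$ edges, so there are finitely many such tracks. Define
\[
W_\tau=\{w\in\R^{E(\tau)}\mid w_l=w_u+w_v\text{ at every vertex}\}.
\]
Given $x\in W_\tau$, assign to the half-edges $u,v,l$ at a vertex the numbers
\begin{equation}\label{eq:half}
\frac{1-x_u}2,\qquad\frac{1+x_v}2,\qquad\frac{x_u-x_v-1}2,
\end{equation}
respectively. Let $\ell_e(x)$ be the sum of the numbers at the two ends of $e$. Put
\[
P_\tau=\{x\in W_\tau\mid \ell_e(x)>0\text{ for all }e\},\qquad C_\tau=\{y\in W_\tau\mid y_e>0\text{ for all }e\}.
\]
We call $P_\tau\times C_\tau$ the \emph{cell} of $\tau$.

\begin{prop}\label{prop:cells}
Each $(x,y)\in P_\tau\times C_\tau$ determines a surface $X_\tau(x,y)\in\cH$ with the following properties.
\begin{enumerate}
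\item It has a topological triangulation dual to $\tau$, whose edge $\gamma_e$ has holonomy $(x_e,y_e)$. Thus $(x,y)$ are period coordinates. The edge $\gamma_e$ is homotopic to a path with horizontal variation at most $1$ and vertical variation $y_e$.
\item It has no horizontal saddle connection of length at most $1$. At every vertex, $0<x_u<1$ and $-1<x_v<0$.
\item Its area is $\ell(x)\cdot y=\frac12\sum_{\rm vertices}(x_uy_v-x_vy_u)$.
\end{enumerate}
The quotients $(P_\tau\times C_\tau)/\Aut\tau$ embed disjointly in $\cH$, and they cover almost all of every orbit closure.
\end{prop}

\begin{proof}
For each edge $e$ take a rectangle of width $\ell_e(x)$ and height $y_e$. Glue the vertical sides as prescribed by the vertices of $\tau$.

Let $p$ and $p'$ be the numbers \eqref{eq:half} at the tail and head of $e$. Give the bottom of the rectangle a coordinate running from $x_e/2-p$ to $x_e/2+p'$, and give the top the same coordinate minus $x_e$. At a split, the bottoms of $l$ and $u$ meet at the common value $x_u-\frac12$, and the tops of $l$ and $v$ meet at $-x_v-\frac12$. The top of $u$ and the bottom of $v$ both start at $-\frac12$. A merge is the same picture rotated by $\pi$.

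Hence the boundary between two consecutive cusps is a copy of $[-\frac12,\frac12]$, which we call a \emph{side}. At each cusp, zip the two adjacent sides together as far as their midpoints. The midpoints on the $i$-th boundary component become one point of angle $(2\alpha_i+2)\pi$. This defines $X_\tau(x,y)$.

The path $\gamma_e$ joins the midpoint of the side below the rectangle $e$ to the midpoint of the side above it, crossing the rectangle vertically. This gives (1). The zipped sides form the $2k$ horizontal prongs of length $\frac12$ at $\Sigma$. These closed prongs meet only at $\Sigma$, and the values $x_u-\frac12$ and $-x_v-\frac12$ are interior to sides. This gives (2). Part (3) follows by summing \eqref{eq:half} against $y$.

Conversely, suppose that $X$ has no horizontal or vertical saddle connection, and let $S$ be the union of its horizontal prongs of length $\frac12$. From each tip of $S$, draw vertical segments up and down until they meet $S$. They do so because the vertical flow is minimal. Suppose that none ends at a tip. They then cut $X\setminus S$ into rectangles, which are the edges of a track whose vertices are the tips. Reading the coordinates above backwards shows that $X=X_\tau(x,y)$. The same procedure recovers $(\tau,x,y)$ from any $X_\tau(x,y)$, which proves injectivity.

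Each excluded surface has a relative cycle with nonzero holonomy whose vertical period is $0$, or whose horizontal period is $0$ or $1$. On a branch $L\times L$ both periods of such a cycle are nonzero linear functions. So the excluded set is null.
\end{proof}

Cells are convex, so each nonempty cell lies in one component of $\cH$. This defines the \emph{tracks of a component}.

\section{Slope Gaps as Chord Lengths}\label{sec:dyn}

\subsection{The Poincar\'e section and its return time}

The horocycle flow $h_s=\left(\begin{smallmatrix}1&0\\-s&1\end{smallmatrix}\right)$ lowers all slopes by $s$. So the slopes $s_i$ of $X$ are the nonnegative times at which $h_sX$ lies in
\[
\Omega=\{X\in\cH\mid X\text{ has a horizontal saddle connection of length at most }1\}.
\]

\begin{prop}\label{prop:return}
Let $X=X_\tau(x,y)$ and
\[
R^+=\min_{x_e>0}\frac{y_e}{x_e},\qquad R^-=\min_{x_e<0}\frac{y_e}{|x_e|}.
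\]
Then $h_sX=X_\tau(x,y-sx)\notin\Omega$ for $-R^-<s<R^+$, and $h_sX\in\Omega$ at both ends of this interval.
\end{prop}

\begin{proof}
The interval consists of the $s$ for which $y-sx\in C_\tau$. The paths $h_sX$ and $X_\tau(x,y-sx)$ agree at $s=0$ and have the same periods, so they coincide. They avoid $\Omega$ by Proposition \ref{prop:cells}(2).

Let $e$ attain the minimum $R^+$. Pulling a path tight increases neither its horizontal nor its vertical variation. By Proposition \ref{prop:cells}(1), $h_sX$ therefore has a holonomy vector in $[-1,1]\times[-\varepsilon,\varepsilon]$, where $\varepsilon=y_e-sx_e$. Let $s$ increase to $R^+$. Since holonomy vectors form a discrete set, $h_{R^+}X\in\Omega$. The other end is symmetric.
\end{proof}

\subsection{The limiting distribution}

Let $\rho=R^++R^-$ be the length of the gap that contains the slope $0$, and let
\[
V(t)=\mu\{R^+>t\}
\]
be the probability that the strip contains no slope in $[0,t]$. The next statement is standard (compare \cite{A,FS}), and we include the short proof.

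\begin{prop}\label{prop:law}
The limit \eqref{eq:def} exists for $\mu$-almost every surface, and $f_\cM=V''/c_\cM$. Here $c_\cM=-V'(0^+)$ is the expected number of slopes $s_i$ in $[0,1]$.
\end{prop}

\begin{proof}
The horocycle flow is ergodic for $\mu$ by Moore's theorem. A gap with length in $(a,b)$ contributes exactly $1$ to the time integral of $\rho^{-1}\mathbf 1_{a<\rho<b}$. By the ergodic theorem, $c_\cM=\int\rho^{-1}d\mu$ is the expected number of slopes in $[0,1]$. It is finite by the Siegel--Veech formula \cite{V98}. For the same reason the limit in \eqref{eq:def} equals $c_\cM^{-1}\int_{a<\rho<b}\rho^{-1}d\mu$.

The flow $(x,y)\mapsto(x/r,ry)$ preserves $\mu$, and inside a cell it multiplies $\rho$ by $r^2$. So the law of $\rho$ has a density, by Fubini's theorem. Finally, invariance under $h_s$ gives $V(t)=\int(1-t/\rho)_+\,d\mu$. Differentiating twice finishes the proof.
\end{proof}

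The values \eqref{eq:SV} give $60/\pi^2$ distinct holonomy vectors per unit area of the plane, so $c_{\cH(2)}=30/\pi^2$.

\section{Formulas for the Distribution}

\subsection{The general case}

Since $\cM$ is closed and cells are convex, a branch $L\times L$ at one point of a cell is a branch along its whole intersection with that cell. Hence the preimage of $\cM$ in $P_\tau\times C_\tau$ is a countable union of sets $(L\cap P_\tau)\times(L\cap C_\tau)$, which overlap in null sets. We keep the nonempty ones. No coordinate vanishes identically on $L$, so almost every $x\in L$ has all $x_e\ne0$.

For $x\in L\cap P_\tau$ define the bounded polytope
\[
K_x(t)=\big\{y\in L\mid y_e>\tfrac t2|x_e|\text{ for all }e,\ \ell(x)\cdot y=1\big\}.
\]
Its volume is normalized by $dy=d\!\vol\,dA$, where $A=\ell(x)\cdot y$. We have $\ell(x)\cdot x=0$, and by Proposition \ref{prop:return} the gaps are the chords of $K_x(0)$ in the direction $x$.

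\begin{proof}[Proof of Theorem \ref{thm:formula}]
The condition $R^+>t$ says that $y$ and $y-tx$ both lie in $K_x(0)$. Equivalently, $y-\frac t2x\in K_x(t)$. Hence there are constants $c_L>0$ such that
\begin{equation}\label{eq:V}
V(t)=\sum_{\tau,L}c_L\int_{L\cap P_\tau}\vol K_x(t)\,dx .
\end{equation}
For a component of a stratum, $L=W_\tau$ and $c_L$ is proportional to $1/|\Aut\tau|$. So $V=I/I(0)$, and the theorem follows from Proposition \ref{prop:law}.
\end{proof}

\begin{rem}
The torus has one track. With $a=x_u$ and $b=-x_v$, the set $P_\tau$ is the Farey triangle $\{a<1,\ b<1,\ a+b>1\}$, and $\vol K_x(t)=(1-tab)_+/ab$. This gives Hall's distribution, as in \cite{ACh}.
\end{rem}

\subsection{The stratum \texorpdfstring{$\cH(2)$}{H(2)}}\label{sec:H2}

Put $\phi(q)=q^2(1-tq)_+$ and $\delta=|a-b|$, and let
\[
\lambda(a,\beta,c)=\begin{cases}a&\text{if }a+c>1,\\ a+\beta+c&\text{if }a+c<1.\end{cases}
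\]
For tuples $\mathbf p$ and $\mathbf r$ of positive numbers and $\Delta\ge0$, define
\[
\Psi(\mathbf p,\mathbf r;q,\Delta)=\sum_j\frac{\phi(q+r_j\Delta)}{\prod_i(p_i+r_j)\prod_{j'\ne j}(r_{j'}-r_j)} .
\]
For $\Delta<0$ define $\Psi(\mathbf p,\mathbf r;q,\Delta)=\Psi(\mathbf r,\mathbf p;q,-\Delta)$. The functions in Theorem \ref{thm:H2}, defined almost everywhere, are
\begin{align*}
J_1&=\mathbf 1_{a+b>1}\ \frac{\phi\big(ab+c\lambda(a,b,c)+z\lambda(b,a,z)\big)}{(b+c)(a+z)\,\lambda(a,b,c)\,\lambda(b,a,z)},\\[4pt]
J_2&=\mathbf 1_{c>1-\delta}\ \frac{\phi\big(ab+c\max(a,b)+z\lambda(b,a+c,z)\big)}{\delta\,(b+c)(a+c+z)\,\lambda(b,a+c,z)},\\[4pt]
J_3&=\mathbf 1_{1-\max(a,b)<c<1-\delta}\cdot
\begin{cases}
b^{-1}\Psi\big((b,a+z),(c,c+\delta);q_0,\Delta_0\big)&\text{if }b+z>1,\\
\Psi\big((b,a+z,a+b+z),(c,c+\delta);q_0,\Delta_0+z\big)&\text{if }b+z<1,
\end{cases}
\end{align*}
where $q_0=ab+c(c+\delta)+z\lambda(b,a,z)$ and $\Delta_0=\min(a,b)-c$.

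\begin{proof}[Proof of the integral formula in Theorem \ref{thm:H2}]
\textbf{The tracks.} The involution $\iota$ acts on the track of $X$. It exchanges splits with merges, and it preserves the labels $l,u,v$ and the vectors $(x_e,y_e)$. Its five regular fixed points are the centers of five of the nine rectangles. So $\tau/\iota$ is a path with three vertices, carrying one invariant edge at the middle vertex and two at each end.

The labels on this path determine $\tau$, and $\Aut\tau$ is trivial. Conversely, every labeling with a nonempty cell gives surfaces with $k=3$ and an involution with five regular fixed points. These surfaces lie in $\cH(2)$.

Call $|x_e|$ the \emph{width} of $e$. Let $u,v,l$ be the edges at the middle vertex, and let $a$ and $b$ be the widths of $u$ and $v$. Given the inequalities in Proposition \ref{prop:cells}(2), formula \eqref{eq:half} shows that $\ell_e>0$ is automatic unless $e$ is large at both ends. The area is the sum over the three vertices of the expressions analogous to $ay_v+by_u$.

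\textbf{Reduction to exponential integrals.} For fixed $x$ we compute $\int e^{-\Area}dy$ over the region $y_e>\frac t2|x_e|$. The inequality for an edge that is large at some vertex follows from those for the two small edges there. The answer will have the form $\sum_i e^{-tq_i}/N_i$. The region is homogeneous in $(y,t)$, so uniqueness of Laplace transforms gives
\[
\vol K_x(t)=\sum_i\frac{(1-tq_i)_+^3}{6N_i},\qquad \frac{d^2}{dt^2}\vol K_x(t)=\sum_i\frac{\phi(q_i)}{N_i}.
\]
This second derivative is nonnegative, being a density of chord lengths, so Tonelli's theorem lets us integrate it in $x$. Since $Z=6I(0)$, the normalizing factor is $6/(c_{\cH(2)}Z)=8/\pi^2$. It remains to obtain $J_1,J_2,J_3$ with $e^{-tq}$ in place of $\phi(q)$.

\textbf{An end attached along a small edge.} Suppose an end vertex is attached along $u$, and $y_u$ has coefficient $\beta$ in the rest of the area. Let $c$ and $y'$ be the width and height of the small edge at that end whose $x$-coordinate is negative.

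If $u$ is small at the end, then the large edge there is invariant, so $a+c>1$. The relevant part of the area is $(\beta+c)y_u+ay'$.

If $u$ is large at the end, then the other small edge has width $a+c<1$ and height $y''=y_u-y'$. The relevant part of the area is $(\beta+c)y''+(a+\beta+c)y'$.

In both cases the integral over the two heights equals
\begin{equation}\label{eq:end}
\frac{\exp\big(-t(a\beta/2+c\lambda(a,\beta,c))\big)}{(\beta+c)\,\lambda(a,\beta,c)} .
\end{equation}
The same holds for an end attached along $v$, with $(b,z)$ in place of $(a,c)$.

\textbf{Case 1: $l$ is invariant.} Then $a+b>1$. We multiply \eqref{eq:end} for $u$, with $\beta=b$, by its analogue for $v$, with $\beta=a$. This gives $J_1$.

\smallskip
The tracks in which $v$ is invariant are mirror images of those in which $u$ is invariant, which accounts for the factors $2$. So assume that $u$ is invariant. One end is attached along $v$, and the other along $l$, which has width $\delta$. At the second end, let $c$ and $y'$ be the width and height of the small edge whose $x$-coordinate has sign opposite to $x_l$.

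\textbf{Case 2: $l$ is small at the end.} Then $c>1-\delta$, and this end adds $\delta y'+c(y_u+y_v)$ to the area. The integrals over $y'$ and $y_u$ are $e^{-t\delta c/2}/\delta$ and $e^{-ta(b+c)/2}/(b+c)$. The end on $v$ has $\beta=a+c$. Since $a+b+\delta=2\max(a,b)$, the product is $J_2$.

\textbf{Case 3: $l$ is large at the end.} Then $c+\delta<1$ and $\ell_l=\max(a,b)+c-1>0$. This end adds $cy''+(c+\delta)y'$ to the area, and the heights satisfy
\[
y_u+y_v=y''+y'.
\]
If $b+z>1$, the heights on the left have coefficients $\mathbf p=(b,a+z)$ in the area, and one further free height has coefficient $b$. If $b+z<1$, then $y_v$ splits into two heights and $\mathbf p=(b,a+z,a+b+z)$. On the right the coefficients are $\mathbf r=(c,c+\delta)$.

Subtract from each height its lower bound. This produces the factor $e^{-tq_0}$. The sum on the right now exceeds the sum on the left by $t\Delta$, where $\Delta=\Delta_0$ or $\Delta_0+z$, respectively. Suppose $\Delta\ge0$. The convolution of the functions $e^{-r_js}$ on $s>0$ is
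\[
\sum_j\frac{e^{-r_js}}{\prod_{j'\ne j}(r_{j'}-r_j)}.
\]
Substituting the left sum plus $t\Delta$ for $s$, and integrating over the left heights, gives $\Psi$. If $\Delta<0$, exchange the two sides. This gives $J_3$.
\end{proof}

\section{Small Gaps}

Theorem \ref{thm:poly} will follow from a bound on the area at the vertices of certain polyhedra. For general orbit closures the bound comes from the next proposition. When $d=2$ it is the absence of small virtual triangles on lattice surfaces \cite{SW}.

\begin{prop}\label{prop:short}
For each orbit closure $\cM$ there is $\kappa>0$ with the following property. Let $\gamma_1,\dots,\gamma_m$ be saddle connections on $X\in\cM$. Suppose that, for some branch of $\cM$ at $X$, no nonzero tangent vector vanishes on all the $\gamma_i$. Then $\max_i|\gamma_i|^2\ge\kappa\Area(X)$.
\end{prop}

The proof uses two published results.
\begin{enumerate}
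\item[(a)] \cite[Theorem 1.2]{CW} Suppose $X_n\in\cM$ converges to a finite-area boundary point $X_\infty$ of the WYSIWYG compactification. For large $n$, the tangent vectors of a branch of $\cM$ at $X_n$ that annihilate the vanishing cycles form the tangent space of a branch of $\partial\cM$ at $X_\infty$.
\item[(b)] \cite{Wr}, \cite[Theorem 5.1]{MW}, \cite[Theorem 5.3]{CW} Let $\xi_1,\dots,\xi_r\in H^1(X,\Sigma;\R)$ be dual to the core curves of an equivalence class of $\cM$-parallel cylinders. The space of $w\in\R^r$ such that $\sum w_j\xi_j$ is tangent to $\cM$ contains the vector of heights of the cylinders. For fixed $\cM$, only finitely many such spaces occur.
\end{enumerate}

\begin{proof}
Suppose not. Then there are surfaces $X_n$ of area one carrying such collections with $\max|\gamma_i|\to0$. After a small perturbation inside the given branch, we may assume that $\cM$ has only one branch at $X_n$. Let $r_n$ be the largest radius of an embedded flat disc in $X_n\setminus\Sigma$. We pass to subsequences freely.

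\textbf{Case 1: $r_n$ is bounded below.} Then $X_n$ converges to a nonzero finite-area boundary point $X_\infty$ (see \cite[Section 2]{CW}). For large $n$ the collapse map sends each $\gamma_i$ into a small disc about a marked point, so $\gamma_i$ is a vanishing cycle. By (a), a branch of $\partial\cM$ at $X_\infty$ has dimension zero. This is impossible, because $\partial\cM$ is $\glr$-invariant.

\textbf{Case 2: $r_n\to0$.} Put $r_0=(2\pi k)^{-1/2}$. The $r_0$-neighborhood of $\Sigma$ has area at most $\frac12$, so $X_n\setminus\Sigma$ contains an immersed disc of radius $r_0$. The concentric disc of radius $2r_n$ is not embedded. Hence, for large $n$, $X_n$ contains a cylinder of height at least $r_0$.

Apply (b) to the class of this cylinder. We may assume that the space in (b) does not depend on $n$. We may also assume that the vector of heights, divided by its largest entry, converges to some $w\ne0$, which then lies in that space. The cylinders with $w_j\ne0$ have heights bounded below, so for large $n$ no $\gamma_i$ crosses them. Thus $\sum w_j\xi_j$ is a nonzero tangent vector that vanishes on all the $\gamma_i$, a contradiction.
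\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Fix $\tau$, $L$ and $x\in L\cap P_\tau$ with all $x_e\ne0$. Consider the polyhedron
\[
\Pi=\{y\in L\mid y_e\ge\tfrac12|x_e|\text{ for all }e\}\subset C_\tau .
\]
By scaling, $\vol K_x(t)$ equals $t^{d-1}$ times the volume of the slice of $\Pi$ at area $1/t$.

\textbf{The vertices have bounded area.} Let $y$ be a vertex of $\Pi$, and call $e$ \emph{tight} if $y_e=\frac12|x_e|$. No nonzero vector of $L$ vanishes on all tight edges. For a tight edge, $\gamma_e$ is homotopic on $X_\tau(x,y)$ to a chain of saddle connections of total length at most $\frac32$. Proposition \ref{prop:short} now gives $\ell(x)\cdot y\le A_0:=9/(4\kappa)$.

When $L=W_\tau$ there is a direct bound. Choose $d$ tight edges whose coordinates form a basis of $W_\tau^*$. The space $W_\tau$ is the cycle space of $\tau$, so the other edges form a spanning tree. Contracting this tree turns the chosen edges into $d$ loops at one vertex, with intersection numbers $0$ or $\pm1$. The area is the intersection number of the cycles $x$ and $y$. So it is at most the sum of $|x_ey_{e'}-x_{e'}y_e|$ over pairs of chosen edges. Such a term vanishes if $x_e$ and $x_{e'}$ have the same sign, and otherwise it equals $|x_ex_{e'}|\le1$. Hence we may take $A_0=\lfloor d^2/4\rfloor$.

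\textbf{Polynomiality.} Above the level $A_0$, the slices of $\Pi$ have constant combinatorial type, and their vertices move affinely along the unbounded edges of $\Pi$. So their volume is a polynomial of degree at most $d-1$ in the level. It follows that $\vol K_x(t)$ is a polynomial of degree at most $d-1$ for $0\le t\le t_0:=1/A_0$.

On this interval the polynomial is bounded by $\vol K_x(0)$, so its coefficients are bounded by a fixed multiple of $\vol K_x(0)$. We may therefore integrate them one at a time in \eqref{eq:V}. Thus $V$ is a polynomial of degree at most $d-1$ on $[0,t_0]$, and $f_\cM=V''/c_\cM$ has degree at most $d-3$.

\textbf{The constant term.} Let $d\ge3$, and project $K_x(0)$ along $x$ onto a polytope of dimension $d-2$. Chord length is a continuous piecewise linear function on the image. It vanishes on the boundary, because no facet is parallel to $x$. Hence, for small $t$, the chords shorter than $t$ have measure at least a positive multiple of $t$. Since $-\frac d{dt}\vol K_x(t)$ is the measure of the chords longer than $t$, the coefficient of $t^2$ in $\vol K_x(t)$ is positive. The same then holds for $V$.
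\end{proof}

For $\cH(2)$ it remains to find two coefficients. Let $T$ be the triangle $\{0<x\le1,\ 0\le y\le tx\}$ in the plane. Let $F(t)$ be the integral of $e^{-\Area}d\nu$ over the surfaces in $\cH(2)$ with no holonomy vector in $T$.

\begin{prop}\label{prop:F}
As $t\to0$,
\[
F(t)=Z-\frac{3\zeta}2\,t+\frac{9(\zeta+1)}{16}\,t^2-\left(\frac{19\zeta}{360}+\frac{515}{864}\right)t^3+O(t^4).
\]
\end{prop}

We prove this in Appendix \ref{app}.

\begin{proof}[End of the proof of Theorem \ref{thm:H2}]
By the proof of Theorem \ref{thm:poly}, $V(t)=1+v_1t+v_2t^2+v_3t^3$ on $[0,\frac14]$. By Section \ref{sec:prelim},
\[
F(t)=\frac Z6\int_0^\infty V(t/A)\,A^3e^{-A}\,dA=Z\left(1+\frac{v_1}3t+\frac{v_2}6t^2+\frac{v_3}6t^3\right)+O(t^4),
\]
because the range $A<4t$ contributes $O(t^4)$. Comparing with Proposition \ref{prop:F} gives
\[
Zv_1=-\frac{9\zeta}2,\qquad Zv_2=\frac{27(\zeta+1)}8,\qquad Zv_3=-\frac{19\zeta}{60}-\frac{515}{144}.
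\]
Substituting these into $f_{\cH(2)}(t)=-(2v_2+6v_3t)/v_1$ gives the stated formula.
\end{proof}

\appendix

\section{Small Gap Computations in Genus Two}\label{app}

The proof of Proposition \ref{prop:F} has three steps. We first write the indicator of the event defining $F$ as an alternating sum over sets of disjoint saddle connections. We then cut along such a set and compute the volumes of the possible pieces, in the spirit of \cite{EMZ,AEZ}. Finally we list the sets that contribute below order $t^4$.

We may assume that the horizontal periods of $X\in\cH(2)$ are linearly independent over $\mathbb Q$. Then saddle connections of equal width are parallel. An \emph{arc} is an $\iota$-orbit of saddle connections, oriented to the right. Two arcs are \emph{compatible} if their saddle connections do not cross. A \emph{system} is a possibly empty set of pairwise compatible arcs with holonomy in $T$.

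The following lemma is proved by a surgery of the kind used for arc complexes \cite{H}.

\begin{lem}\label{lem:euler}
The sum of $(-1)^{|\sigma|}$ over all systems $\sigma$ is $1$ if $X$ has no holonomy vector in $T$, and $0$ otherwise.
\end{lem}

\begin{proof}
We begin with a sweeping construction. Suppose that a path runs from the cone point along a segment $p$ and then back to the cone point along a segment $p'$, and that the two segments point to the right with different slopes. Move a point along $p'$, and join it by a straight segment to the start of $p$. Stop when that segment first meets the cone point. This produces a saddle connection with holonomy in the triangle with vertices $0$, $p$, $p+p'$. Any saddle connection that crosses it enters the swept region, and so must leave through $p$ or $p'$.

Order the finitely many arcs in $T$ by width, breaking ties arbitrarily. For a system $\sigma$, let $\cA(\sigma)$ be the set of arcs that precede, and are compatible with, every arc of $\sigma$. Let $\chi(\sigma)$ be the sum of $(-1)^{|\sigma'|}$ over the systems $\sigma'\subset\cA(\sigma)$. Sorting by the last arc of $\sigma'$ gives
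\[
\chi(\sigma)=1-\sum_{\beta\in\cA(\sigma)}\chi(\sigma\cup\{\beta\}).
\]
We claim that $\chi(\sigma)=0$ whenever $\cA(\sigma)$ is nonempty. The first arc $\alpha$ of $\cA(\sigma)$ contributes $1$ to the sum. By induction on $|\cA(\sigma)|$, it suffices to show that $\cA(\sigma\cup\{\beta\})$ is nonempty for every other $\beta\in\cA(\sigma)$.

If $\beta$ is compatible with $\alpha$, there is nothing to prove. Otherwise follow a saddle connection of $\alpha$ to its first crossing with a saddle connection of $\beta$. The crossing divides their widths as $a_1+a_2$ and $b_1+b_2$.

Sweep the path that follows $\beta$ to the crossing and then follows $\alpha$. We obtain an arc compatible with $\sigma$, with slope in $[0,t]$ and width at most $b_1+a_2$. Since $\alpha$ is first, $a_1\le b_1$.

Now sweep the path that follows $\alpha$ to the crossing and then follows $\beta$. We obtain an arc compatible with $\sigma\cup\{\beta\}$, with slope in $[0,t]$ and width at most $a_1+b_2\le b_1+b_2$. It is not parallel to $\beta$, so it precedes $\beta$. This proves the claim, and the lemma is the case $\sigma=\emptyset$.
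\end{proof}

The quotient $X/\iota$ is a sphere with one point of angle $3\pi$ and five \emph{poles} of angle $\pi$. A nonempty system cuts it into discs, which we call \emph{pieces}, arranged in a tree. We regard an invariant saddle connection as a loop around a degenerate piece with one side and one pole. A piece with $r$ sides and $j$ poles has angle sum $(r+j-2)\pi$.

Every system can be completed, using arcs that need not lie in $T$, until all its nondegenerate pieces are triangles without poles. To do so, repeatedly join a pole to a nearest corner of its piece, and then add diagonals. The resulting arcs generate $H_1(X;\Z)$. Each piece imposes one relation, with coefficients $\pm1$, on its sides and the arcs through its poles.

Consequently $\nu$ factors. We first choose the vectors of the system, subject to one relation for each piece without poles. We then choose $j-1$ further vectors inside each piece with $j\ge1$ poles. The \emph{weight} of a type of piece, with given cyclically ordered sides, is the integral of $e^{-2\cdot\mathrm{area}}$ over all such pieces.

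\begin{lem}\label{lem:weights}
Suppose the sides are generic vectors in $\pm T$.
\begin{enumerate}
\item Monogons with $j$ poles have weight $m_j$, where $m_1=m_2=1$, $m_3=\zeta$ and $m_4=2\zeta$.
\item Digons with sides $v,w$ and $1\le j\le3$ poles have weight $m_j(j-D)+O(t^2)$, where $D=|v\wedge w|$.
\item Triangles with $j=1$ or $2$ poles have weight $j(j+2)+O(t)$, summed over the two cyclic orders of the sides.
\item Four generic vectors with sum zero are the counterclockwise sides of exactly two quadrilaterals without poles.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By $\slr$-invariance, $m_j$ does not depend on the side. The degenerate piece gives $m_1=1$. For $j=2$ the double cover of the piece is a cylinder with given circumference, so $m_2=\int_0^\infty e^{-A}dA=1$. For $j=3$ it is a torus with a given slit, so $m_3=\zeta$ by \eqref{eq:Z}.

Finally, $m_1m_4$ is the density of the holonomy vectors of invariant saddle connections under $e^{-\Area}d\nu$. By \eqref{eq:SV}, this density is $40/(\pi^2A)$ on surfaces of area $A$. Hence $m_4=\frac Z6\int_0^\infty\frac{40}{\pi^2A}A^3e^{-A}dA=2\zeta$.

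\smallskip
For (2) and (3) we use the following decomposition. Suppose a piece has a corner smaller than $\pi$, and let $\Theta$ be the plane triangle spanned by the two sides at that corner. In the double cover of the piece, pull tight the path formed by these two sides. The result is a concave chain of saddle connections across $\Theta$.

The path, pushed slightly inward, is simple and disjoint from its image under $\iota$. So the chain consists of compatible arcs, and it cuts off a polygon without poles. Each segment of the chain either is another side of the piece or bounds a further piece containing a pole. Conversely, any such data glue to a piece of the original type. A free vertex of the chain ranges in $\Theta$, which has area at most $t/2$.

\smallskip
(2) The angles are determined modulo $\pi$ and add up to $j\pi$, so there are $j$ choices for them. If one angle is smaller than $\pi$, then chains with one, two and three segments give the weight
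\[
e^{-D}m_j+\frac D2\sum_{i+i'=j}m_im_{i'}+O(D^2).
\]
For $j=1,2,3$ this equals $1-D$, $1-D/2$ and $\zeta-\zeta D+D$ up to $O(D^2)$. It accounts for $1$, $2$ and $2$ choices of angles, respectively.

In the remaining choice, $j=3$ and both angles lie in $(\pi,2\pi)$. The double cover is then a torus with the parallelogram spanned by $v$ and $w$ removed. Tori of area $A$ have measure $\zeta A\,dA$. The parallelogram fails to embed exactly when its difference set, which has area $4D$, contains a primitive lattice vector. For $A>2D$ there is at most one such vector up to sign, so by Siegel's formula this has probability $2D/(\zeta A)$. The weight is therefore $e^D(\zeta-2D)+O(D^2)$. Adding up the choices gives (2).

\smallskip
(3) The residues of the angles modulo $\pi$ add up to $\pi$ for one cyclic order and to $2\pi$ for the other. So there are $\binom{j+2}2+\binom{j+1}2=(j+1)^2$ choices of cyclic order and angles. Each choice has a corner smaller than $\pi$, to which we apply the decomposition. Chains with a free vertex contribute $O(t)$.

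Suppose both of the other angles exceed the corresponding angles of $\Theta$. The only remaining chain is the third side of $\Theta$. It bounds a digon with prescribed angles, so the weight is $1+O(t)$ by the proof of (2).

Otherwise exactly one of these angles is smaller, and the third side of the piece starts into $\Theta$. If it ends inside $\Theta$, the remaining chain consists of this side and one more segment, which bounds a monogon. The weight is again $1+O(t)$. If it crosses the opposite side, there is no such piece.

In this last situation the three sides, laid end to end, enclose a triangle made of the whole middle side and parts of the other two. Write the linear relation among the sides as $\sum c_iv_i=0$. The situation occurs exactly when the middle side has the largest $|c_i|$ and its two angles are those of that triangle. This is one choice, which leaves $(j+1)^2-1$.

\smallskip
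(4) Let $z_1,z_2,z_3,z_4$ be the convex order. Up to reversal, the other cyclic orders are $z_2z_1z_3z_4$ and $z_1z_3z_2z_4$. The first is simple exactly when its two triangles over the diagonal $z_1+z_2$ are nested. Comparing base angles, this means $(z_1\wedge z_3)(z_2\wedge z_4)<0$. Shifting the indices shows that the second is simple exactly when this product is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
We integrate Lemma \ref{lem:euler} against $e^{-\Area}d\nu$. The empty system gives $Z$.

Call a piece \emph{inner} if it has at least two sides. The number of independent vectors of a nonempty system is $1$, plus $r-1$ for each inner piece with poles, plus $r-2$ for each inner piece without poles. Systems with four independent vectors contribute $O(t^4)$. This leaves the eight cases below, listed by their inner pieces.

Write a vector in $T$ as $(x,t\theta x)$ with $x,\theta\in(0,1)$, so that Lebesgue measure is $tx\,dx\,d\theta$. Let $M_r$ be the sum of $m_{j_1}\cdots m_{j_r}$ over the compositions $j_1+\dots+j_r=5$. Then
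\[
M_2=6\zeta,\qquad M_3=3(\zeta+1),\qquad M_4=4.
\]

\textbf{Case 1: no inner piece.} There is one arc, and its two monogons are unordered. The contribution is $-\frac t2\cdot\frac{M_2}2=-\frac{3\zeta}2t$.

\textbf{Case 2: one digon.} There are two arcs. Unordered pairs in $T$ have measure $t^2/8$, and the integral of $D$ over them is $t^3/54$. By Lemma \ref{lem:weights}(2) and symmetry, the total weight is $M_3(\frac53-D)+O(t^2)$. The contribution is $M_3\big(\frac5{24}t^2-\frac1{54}t^3\big)$.

\textbf{Case 3: one triangle without poles.} The three arcs have vectors $v$, $w$ and $v+w$, and the total weight is $M_3e^{-D}$. Unordered pairs with $v+w\in T$ have measure $t^2/48$, and the integral of $D$ over them is $t^3/1080$. The contribution is $-M_3\big(\frac1{48}t^2-\frac1{1080}t^3\big)$.

\textbf{Case 4: two digons.} There are three arcs, and the outer two are unordered, so the measure is $\frac12(\frac t2)^3$. One of the four pieces has two poles, which gives the total weight $1+2+2+1=6$. The contribution is $-\frac38t^3$.

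\textbf{Case 5: a digon and a triangle without poles.} There are four arcs. The digon is attached to one of three sides, so the measure is $3\cdot\frac{t^2}{48}\cdot\frac t2$. The total weight is $1+1+1+2=5$. The contribution is $\frac5{32}t^3$.

\textbf{Case 6: two triangles without poles.} There are five arcs. Let $(x,t\theta x)$ be the vector of the common one. The triangles on a given side of it have measure
\[
\tfrac t2\big(x^2\theta(1-\theta)+(1-x)^2\big),
\]
where the first term counts those in which the common arc is widest. The integral of the square of this quantity over $T$ is $t^3/90$. The contribution is $-\frac12M_4\cdot\frac{t^3}{90}=-\frac1{45}t^3$.

\textbf{Case 7: one quadrilateral without poles.} There are four arcs. Up to a common sign, either three or two of the oriented sides lie in $T$.

In the first case we count unordered triples in $T$ with sum in $T$. These have measure $t^3/4320$.

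In the second case the measure is $\frac18\int|T\cap(T+w)|^2dw$. We have $|T\cap(T+w)|=|T|(1-\|w\|)_+^2$, where the unit ball of the norm is $T-T$, of area $6|T|$. So the measure is $\frac18\cdot\frac25|T|^3=t^3/160$.

By Lemma \ref{lem:weights}(4), the contribution is $2M_4\big(\frac1{4320}+\frac1{160}\big)t^3=\frac7{135}t^3$.

\textbf{Case 8: one triangle with poles.} There are three unordered arcs, with measure $t^3/48$. If the triangle has one pole, then one of the three monogons has two. So by Lemma \ref{lem:weights}(3) the total weight is $3\cdot3+8=17$. The contribution is $-\frac{17}{48}t^3$.

\textbf{Summing the cases.} The coefficient of $t^2$ is $\frac3{16}M_3=\frac9{16}(\zeta+1)$. The coefficient of $t^3$ is
\[
-\frac{19(\zeta+1)}{360}-\frac38+\frac5{32}-\frac1{45}+\frac7{135}-\frac{17}{48}=-\frac{19\zeta}{360}-\frac{515}{864}.\qedhere
\]
\end{proof}

\end{document}
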